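\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the theorem on simultaneous projectional skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 54D30, 54C15}

\begin{document}

\begin{abstract}
Let $D$ be the set induced by a retractional skeleton in a compact space $K$. C\'uth, extending a theorem of Valdivia, proved that any countably many subspaces of $C(K)$ that are closed under pointwise convergence on $D$ are invariant under a common $1$-projectional skeleton. We give a short, self-contained proof. It rests on one observation: the distance from a function to a given set, measured on the range of a retraction, is Lipschitz in the function and increases with the retraction, so it stabilizes.
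\end{abstract}

\maketitle

\section{Introduction}

Compact spaces are Hausdorff, scalars are real, and ``increasing'' means non-decreasing. Throughout, $\Gamma$ is a nonempty up-directed partially ordered set in which every increasing sequence has a supremum. We write $s_k\uparrow t$ if $(s_k)$ is increasing with supremum $t$. A subset of $\Gamma$ is \emph{$\sigma$-closed} if it contains the suprema of its increasing sequences. Every sequence in $\Gamma$ is dominated by an increasing one, so
\begin{equation}\label{eq:bound}
\text{every countable subset of $\Gamma$ has an upper bound.}
\end{equation}

A \emph{retractional skeleton} \cite{KM} in a compact space $K$ is a family $(r_s)_{s\in\Gamma}$ of continuous retractions of $K$ such that
\begin{itemize}
\item[(R1)] each $K_s:=r_s[K]$ is metrizable;
\item[(R2)] $r_s=r_s\circ r_t=r_t\circ r_s$ whenever $s\le t$;
\item[(R3)] if $s_k\uparrow t$, then $r_{s_k}(x)\to r_t(x)$ for every $x\in K$;
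\item[(R4)] $\lim_{s\in\Gamma}r_s(x)=x$ for every $x\in K$.
\end{itemize}
Its \emph{induced set} is $D=\bigcup_sK_s$, and $\tau_p(D)$ is the topology on $C(K)$ of pointwise convergence on $D$.

A \emph{projectional skeleton} \cite{Kubis} in a Banach space $X$ is a family $(P_s)_{s\in\Gamma}$ of bounded linear projections on $X$ such that
\begin{itemize}
\item[(P1)] each $X_s:=P_sX$ is separable;
\item[(P2)] $P_s=P_sP_t=P_tP_s$ whenever $s\le t$;
\item[(P3)] if $s_k\uparrow t$, then $X_t=\overline{\bigcup_kX_{s_k}}$;
\item[(P4)] $X=\bigcup_sX_s$.
\end{itemize}
It is a \emph{$1$-projectional skeleton} if $\|P_s\|\le1$ for all $s$.

The following statement contains the main theorem of \cite{Cuth} (Theorem~1.1 there), together with its refinement to arbitrary closed sets (Proposition~3.1 there).

\begin{theorem}[C\'uth]\label{thm:main}
Let $(r_s)_{s\in\Gamma}$ be a retractional skeleton in a compact space $K$, with induced set $D$. Put $P_sf=f\circ r_s$ for $f\in C(K)$. Let $Y_n$, $n\in\N$, be $\tau_p(D)$-closed subsets of $C(K)$. Then
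\[
\Gamma'=\{t\in\Gamma:\ P_t(Y_n)\subset Y_n\text{ for all }n\}
\]
is cofinal and $\sigma$-closed in $\Gamma$, and $(P_t)_{t\in\Gamma'}$ is a $1$-projectional skeleton in $C(K)$. If $Y_n$ is a linear subspace, then $(P_t|_{Y_n})_{t\in\Gamma'}$ is a $1$-projectional skeleton in $Y_n$.
\end{theorem}

\subsection*{Previous work}
Valdivia \cite{Valdivia} proved the corresponding result for projectional resolutions of the identity when $K$ is a Valdivia compactum. C\'uth's proof adapts Valdivia's idea. The whole difficulty is the cofinality of $\Gamma'$. At each stage of a recursion, C\'uth fixes a countable base of $K_s$ and considers all sets
\[
\{f\in C(K):\ f(r_s^{-1}(U_i))\subset I_i\text{ for }i=1,\dots,m\},
\]
where the $U_i$ are basic sets and the $I_i$ are rational intervals. Whenever possible, such a set is enclosed in a basic $\tau_p(D)$-open set that misses the given closed set, and the points defining that open set are added at the next stage. Invariance at the limit is proved by contradiction, with a $3\varepsilon$-approximation that leads back to a finite stage.

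This is the simplest previous proof that I know. Kalenda \cite[Lemma~2.1(b)]{Kalenda} deduces a Banach space version from C\'uth's proposition, and uses it to show that spaces with a projectional skeleton have strong Markushevich bases. Retractions of $(C(K),\tau_p(D))$ preserving countably many closed sets are also provided by the theorem of C\'uth and Kalenda \cite{CK} that this space is monotonically Sokolov. That route uses elementary submodels, the identity $K=\beta D$, and a duality theorem of Rojas-Hern\'andez and Tkachuk \cite{RT}. Related frameworks are developed in \cite{GR} ($\omega$-monotone assignments of networks) and in \cite{CCS} (suitable models).

\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{sec:proof}. We attach to a closed set $Y$ the functions $f\mapsto\dist(P_sf,P_sY)$ and let them stabilize. Invariance then follows from the single line \eqref{eq:key}. The bases, the networks of function sets, the choice of witnessing points and the argument by contradiction all disappear, and no other machinery takes their place. The recursion that remains is the standard closing-off argument of separable reduction; see \cite{FIR} for its use with suprema and infima. I have not found this application of it in the literature.

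No result about skeletons is assumed. The original proof quotes from \cite{Kubis} the fact that $(P_s)_{s\in\Gamma}$ is a projectional skeleton. For completeness we prove this too, in Section~\ref{sec:standard}. Section~\ref{sec:more}, which is not needed for the theorem, gives three by-products. One is an elementary proof of a countable tightness theorem for which, according to \cite{Kalenda}, no such proof was known to its author.

\section{Two standard facts}\label{sec:standard}

Both facts are due to Kubi\'s \cite[Lemma~10 and Proposition~28]{Kubis}. First, if a projectional skeleton satisfies $\|P_s\|\le C$ for all $s$, and $s_k\uparrow t$, then
\begin{equation}\label{eq:conv}
\|P_{s_k}x-P_tx\|\le(C+1)\dist(P_tx,X_{s_k})\longrightarrow0\qquad(x\in X).
\end{equation}
Indeed, $P_{s_k}x-P_tx=(P_{s_k}-I)(P_tx-z)$ for every $z\in X_{s_k}$, and (P3) applies.

\begin{lemma}\label{lem:standard}
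If $(r_s)_{s\in\Gamma}$ is a retractional skeleton in $K$, then the operators $P_sf=f\circ r_s$ form a $1$-projectional skeleton in $X=C(K)$.
\end{lemma}

\begin{proof}
The $P_s$ are projections of norm at most $1$, and (R2) gives (P2). The ranges $X_s$ are closed unital subalgebras that increase with $s$. Restriction is an isometry of $X_s$ onto $C(K_s)$, so (R1) gives (P1).

Let $s_k\uparrow t$. By (R3), two distinct points of $K_t$ have distinct images under some $r_{s_k}$, so they are separated by a function in $X_{s_k}$. By the Stone--Weierstrass theorem, the algebra $\bigcup_kX_{s_k}$ is dense in $X_t\cong C(K_t)$. This is (P3).

In the same way, (R4) shows that $\bigcup_sX_s$ is dense in $C(K)$. This union is closed, since by \eqref{eq:bound} any sequence in it lies in a single $X_s$. This is (P4).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Empty sets impose no condition, so assume that every $Y_n$ is nonempty. Write $X_s=P_sC(K)$. For $f\in C(K)$ put
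\[
d_{n,s}(f)=\inf_{y\in Y_n}\ \sup_{x\in K_s}|f(x)-y(x)|,
\qquad
d_n(f)=\sup_{s\in\Gamma}d_{n,s}(f).
\]
These functions are bounded above by $\dist(f,Y_n)$ and are $1$-Lipschitz in $f$. Moreover, $d_{n,s}$ increases with $s$, because $K_s$ does. Every finite subset of $D$ lies in some $K_s$, and $Y_n$ is $\tau_p(D)$-closed. Hence
\begin{equation}\label{eq:zero}
d_n(f)=0\quad\Longrightarrow\quad f\in Y_n.
\end{equation}

\smallskip\noindent
\emph{Step 1. For every $s$ there is $s'\ge s$ such that $d_{n,s'}=d_n$ on $X_s$ for all $n$.}

Let $Q$ be a countable dense subset of $X_s$. Each of the countably many suprema $d_n(q)$, where $n\in\N$ and $q\in Q$, is approached along a sequence of indices. By \eqref{eq:bound}, there is an upper bound $s'$ of $s$ and all these indices. Then $d_{n,s'}=d_n$ on $Q$, and by continuity on $X_s$.

\smallskip\noindent
\emph{Step 2. For every $s_0$ there is $t\ge s_0$ such that $d_{n,t}=d_n$ on $X_t$ for all $n$.}

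Put $s_{k+1}=s_k'$ and $t=\sup_ks_k$. Since $d_{n,s_{k+1}}\le d_{n,t}\le d_n$, we have $d_{n,t}=d_n$ on every $X_{s_k}$. By continuity and (P3), the equality holds on $X_t$.

\smallskip\noindent
\emph{Step 3. Every such $t$ belongs to $\Gamma'$.}

Let $y\in Y_n$. The function $P_ty$ lies in $X_t$ and agrees with $y$ on $K_t$. Therefore
\begin{equation}\label{eq:key}
d_n(P_ty)=d_{n,t}(P_ty)=0,
\end{equation}
and $P_ty\in Y_n$ by \eqref{eq:zero}. Thus $\Gamma'$ is cofinal.

\smallskip
The other assertions follow from the definitions. Let $s_k\uparrow t$ with $s_k\in\Gamma'$, and let $y\in Y_n$. By (R3), the functions $y\circ r_{s_k}\in Y_n$ converge pointwise to $y\circ r_t$, so $y\circ r_t\in Y_n$. Hence $\Gamma'$ is $\sigma$-closed. A cofinal $\sigma$-closed set is up-directed, and its increasing sequences have the same suprema as in $\Gamma$. So (P1)--(P4) pass from $(P_t)_{t\in\Gamma}$ to $(P_t)_{t\in\Gamma'}$.

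Finally, let $Y_n$ be a linear subspace. It is norm-closed, since it is $\tau_p(D)$-closed. For $t\in\Gamma'$, the operator $P_t|_{Y_n}$ is a projection of norm at most $1$ onto $Y_n\cap X_t$. These projections inherit (P1), (P2) and (P4), and they satisfy (P3) by \eqref{eq:conv}. \qed

\begin{remark}
It would not be enough to arrange in Step~1 that $d_{n,s'}>0$ on $X_s\setminus Y_n$, because positivity need not pass from $\bigcup_kX_{s_k}$ to its closure. This is the obstacle that the original proof overcomes with networks. An equality between continuous functions passes to the closure automatically.
\end{remark}

\section{By-products}\label{sec:more}

\subsection*{Closed subsets of $K$}
Corollary~3.2 of \cite{Cuth} also arranges that $r_t[F_n]\subset F_n$ for countably many closed sets $F_n\subset K$ such that $F_n\cap D$ is dense in $F_n$. Its proof there refers to a separate construction. In fact this is a special case of Theorem~\ref{thm:main}. The ideal
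\[
J_n=\{f\in C(K):f|_{F_n}=0\}=\{f\in C(K):f|_{F_n\cap D}=0\}
\]
is $\tau_p(D)$-closed, so we may add the $J_n$ to the list of closed sets. If $P_t(J_n)\subset J_n$ and $x\in F_n$, then every $f\in J_n$ vanishes at $r_t(x)$. By Urysohn's lemma, $r_t(x)\in F_n$.

\subsection*{General Banach spaces}
Now let $(P_s)_{s\in\Gamma}$ be a projectional skeleton in any Banach space $X$. The subspaces
\[
E_s=P_s^*X^*=\{a\in X^*:a=a\circ P_s\}
\]
increase with $s$. Their union $E$ is the subspace of $X^*$ \emph{induced} by the skeleton. We give finite powers of $X$ the maximum norm. Steps~1 and~2 used only monotonicity, continuity, (P1) and (P3). With $(X_s)^{m_n}$ in place of $X_s$, they prove the following.

\begin{lemma}\label{lem:stab}
For each $n\in\N$, let $(d_{n,s})_{s\in\Gamma}$ be an increasing, pointwise bounded family of real functions on a finite power $X^{m_n}$, with a common Lipschitz constant. Then there are cofinally many $t$ such that, for all $n$, we have $d_{n,t}=\sup_sd_{n,s}$ on $(X_t)^{m_n}$. \qed
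\end{lemma}

For linear subspaces and $1$-projectional skeletons, the next statement is \cite[Lemma~2.1(b)]{Kalenda}. It is proved there by embedding $X$ in $C(B_{X^*})$. Our argument applies directly.

\begin{proposition}
Suppose that $\|P_s\|\le C$ for all $s$, and let $Y_n\subset X$, $n\in\N$, be $\sigma(X,E)$-closed sets. Then $\{t:P_t(Y_n)\subset Y_n\text{ for all }n\}$ is cofinal and $\sigma$-closed.
\end{proposition}

\begin{proof}
The set is $\sigma$-closed by \eqref{eq:conv}. Assume that the $Y_n$ are nonempty, and put
\[
d_{n,s}(x)=\inf_{y\in Y_n}\ \sup_{u\le s}\|P_u(x-y)\|,\qquad d_n=\sup_sd_{n,s}.
\]
The functions $d_{n,s}$ are $C$-Lipschitz, increase with $s$, and are at most $C\dist(\cdot,Y_n)$. Every finite subset of $E$ lies in some $E_s$, and $|a(x-y)|\le\|a\|\,\|P_s(x-y)\|$ for $a\in E_s$. Hence $d_n(x)=0$ implies $x\in Y_n$. If $t$ is as in Lemma~\ref{lem:stab} and $y\in Y_n$, then $d_n(P_ty)=d_{n,t}(P_ty)=0$ by (P2). So $P_ty\in Y_n$.
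\end{proof}

\subsection*{Countable tightness}
The last result is stated in \cite[Theorem~18]{Kubis}. Kalenda \cite[proof of Lemma~1.4]{Kalenda} observed that the proof given there works only for bounded sets. He noted that the statement is nevertheless true, adding: ``we do not know of any easy and elementary proof.'' Lemma~\ref{lem:stab} gives one.

\begin{proposition}
The space $(E,w^*)$ has countable tightness. That is, if $A\subset E$ and $a_0\in E$ lies in the weak$^*$ closure of $A$, then $a_0$ lies in the weak$^*$ closure of a countable subset of $A$.
\end{proposition}

\begin{proof}
After a translation, $a_0=0$. For $a\in A$ and $n\in\N$ consider the norm-open set
\[
U_n(a)=\{x\in X^n:\ |a(x_i)|<1\text{ for }i=1,\dots,n\}.
\]
For $B\subset A$, we have $0\in\overline B^{w^*}$ if and only if, for every $n$, the sets $U_n(a)$, $a\in B$, cover $X^n$.

For $x\in X^n$, let $d_{n,s}(x)$ be the supremum of those $\rho\in(0,1]$ for which the open ball of radius $\rho$ about $x$ lies in $U_n(a)$ for some $a\in A\cap E_s$. Put $d_{n,s}(x)=0$ if there is no such $\rho$. These functions are $1$-Lipschitz and increase with $s$. Since $0\in\overline A^{w^*}$, we have $\sup_sd_{n,s}>0$ everywhere.

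By Lemma~\ref{lem:stab}, there is $t$ such that $d_{n,t}>0$ on $(X_t)^n$ for all $n$. So the sets $U_n(a)$, $a\in A\cap E_t$, cover the separable metric space $(X_t)^n$. Taking countable subcovers, we find a countable $B\subset A\cap E_t$ such that the sets $U_n(a)$, $a\in B$, cover $(X_t)^n$ for every $n$. Since $a=a\circ P_t$ for $a\in B$, they cover $X^n$. Thus $0\in\overline B^{w^*}$.
\end{proof}

\end{document}
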